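# Access and Search within the Size of the Smallest Run-Length Grammar

Claude

*Autonomous unpublished manuscript*

**Abstract.** We introduce a data structure that stores a text of length $n$ in $O(g^*_{rl})$ words, where $g^*_{rl}$ is the size of its *smallest* run-length context-free grammar, and returns any text symbol in time $O(\log^2 n)$. The structure is built from the text alone, deterministically, in time $O(n\log^2 n)$. Finding the smallest grammar is NP-hard, and to our knowledge no structure with polylogarithmic access and polynomial-time construction was known to be within a constant factor of its size. As an application, we obtain a self-index of size $O(g^*_{rl})$ that is built in near-linear expected time.

## 1 Introduction

A context-free grammar (CFG) that generates only a text $T[1..n]$ is a compressed form of $T$ on which one can still compute. If the grammar has size $g$, then $O(g)$ words suffice to read any symbol of $T$ in time $O(\log n)$ [6], and to locate and count the occurrences of a pattern [10, 11]. This makes the size $g^*$ of the smallest CFG a standard target for representing repetitive texts.

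Run-length CFGs (RLCFGs) [29] also admit rules $A\to B^s$. The smallest one has size $g^*_{rl}\le g^*$, which is sometimes asymptotically less. Christiansen et al. [10] extended access and locating to arbitrary RLCFGs, and Navarro and Pacheco [28] did the same for counting.

All these results start from a grammar that is given. Computing a smallest one is NP-hard, both without run-length rules [9] and with them [19]. The best published approximation ratio we know of, $O(\log(n/g^*))$, is more than twenty years old [9, 30]. A ratio $o(\log n/\log\log n)$ for CFGs would solve a long-standing problem on addition chains [9]. Fast access in $O(g^*_{rl})$ words has thus been an existence result, with no efficient way to build the structure. The Lempel–Ziv parse has the opposite defect. It is easy to compute and has $O(g^*_{rl})$ phrases, but accessing the text within its size is a major open problem [7, 12].

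In this paper we show that the size of the smallest grammar, fast access, and fast construction can be had together. In deterministic time $O(n\log^2 n)$ we build a structure of $O(g^*_{rl})$ words that returns any symbol in time $O(\log^2 n)$. The structure is not a grammar, so the obstacles to approximating grammars do not apply to it. We also derive a self-index of the same size.

The algorithm cuts $T$ into blocks of doubling lengths and stores a block only when describing it with what is already stored takes more than $\Theta(\log n)$ phrases. The smallest grammar appears only in the analysis. We prove that such a block contains $\Omega(\log n)$ nonterminals of that grammar that occur in no previously stored block. We never learn where they lie, and we do not need to, because any substring of a stored block can be copied. Each nonterminal then pays for a constant number of words.

The result has two limitations. Access is slower by a logarithmic factor than on a given grammar, and our index counts occurrences only by listing them.

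## 2 Basic Concepts

### 2.1 Strings

The text $T[1..n]$, with $n\ge2$, is a string over an integer alphabet of size $n^{O(1)}$. A *fragment* $T[i..j]$ is a substring together with its position, so containment and overlap of fragments refer to positions. A string *occurs inside* a fragment if it equals a fragment contained in it. We write $S^{rev}$ for the reverse of $S$ and $S^s$ for $s$ concatenated copies of $S$.

We use the RAM model with words of $\Theta(\log n)$ bits and measure space in words. Logarithms are in base 2.

### 2.2 Karp–Rabin signatures

For a prime $\mu=n^{O(1)}$ and $c\in[1..\mu-1]$, the Karp–Rabin function [18] is
$$\kappa(S)=\sum_{t=1}^{|S|}S[t]\,c^{t-1}\bmod \mu .$$
In $O(n\log n)$ expected time one can choose it so that it separates all distinct equal-length substrings of $T\cdot T^{rev}$ whose length is a power of two [5]. The *signature* of a substring is the pair of values of $\kappa$ on its longest prefix and its longest suffix of power-of-two length. Two equal-length substrings then have the same signature exactly when they are equal.

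### 2.3 Run-length grammars and parse trees

An RLCFG has one rule for each nonterminal, is acyclic, and generates only $T$. A rule is either $A\to\alpha$, for a nonempty string $\alpha$ of terminals and nonterminals, or $A\to B^s$ with $s\ge2$. These have size $|\alpha|$ and $2$, respectively, and the size of the grammar is the sum over its rules. The *expansion* $\exp(A)$ is the string generated by $A$.

In the *parse tree*, a node labeled $A$ has a child for each symbol of its rule, so a rule $A\to B^s$ gives $s$ children. Every node spans a fragment of $T$. The *height* is the largest number of internal nodes on a root-to-leaf path.

We use the balancing theorem of Navarro, Olivares and Urbina, which extends that of Ganardi, Jeż and Lohrey [14] to run-length rules.

**Lemma 1 ([27]).** There is an absolute constant $c_0$ with the following property. If $T$ has an RLCFG of size $g$, then it has one with at most $c_0g$ nonterminals and height at most $c_0\log n$, all of whose rules have the form $A\to BC$ or $A\to B^s$. Here $B$ and $C$ are terminals or nonterminals.

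### 2.4 Lempel–Ziv parsing

The Lempel–Ziv parse cuts $T$, from left to right, into $z$ phrases. Each phrase is the longest prefix of the remaining text that also starts at an earlier position, its *source*. If there is none, the phrase is a single new symbol, called a *literal*. The substring complexity $\delta$ is the maximum over $k$ of the number of distinct length-$k$ substrings divided by $k$. It holds that $\delta=O(z)$ and $z=O(g^*_{rl})$ [22, 26].

## 3 Accessing Compressed Text

On a given grammar, access is well understood. One can balance it and descend its parse tree, and Duyster and Kociumaka [12] determine the optimal time–space tradeoff in almost all regimes. When only the text is given, two approaches have been followed.

The first builds a structure whose size is bounded through $z$ or $\delta$. Grammar approximation algorithms achieve $O(z\log(n/z))$ [9, 16, 30]. Block trees [3] and suitable RLCFGs achieve $O(\delta\log(n/\delta))$ [22]. These bounds can exceed $g^*_{rl}$ by a logarithmic factor. For example, if $T$ lists all prefixes of a string of $k$ distinct symbols, then $\delta$, $z$ and $g^*_{rl}$ are all $\Theta(k)$, whereas $\delta\log(n/\delta)=\Theta(k\log k)$. Nor can one always find a CFG of size $O(z)$: Bille et al. [4] give binary texts with $g^*=\Omega(z\log n)$.

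The second approach restricts the Lempel–Ziv parse. In LZ-End [23], sources must end at phrase boundaries, which allows polylogarithmic access in linear space [7, 20]. The smallest LZ-End parse has at most $g^*$ phrases but is NP-hard to find [2]. For the greedy parse, the known bound is $O(z\log^2n/\log\log n)$ [15].

Height-bounded parses [1, 25] instead limit the length of the chains of copies. Bannai et al. [1] prove that one with height $O(\log n)$ and $O(g^*_{rl})$ phrases exists, but their efficient parsers have no such guarantee. Shibata and Fujie [31] bound the size of these parses in terms of $z$.

| Representation | Size bound | Polylogarithmic access | Construction |
|---|---|---|---|
| Smallest RLCFG | $g^*_{rl}$ | yes | NP-hard |
| Smallest LZ-End parse | $O(g^*)$ | yes | NP-hard |
| Lempel–Ziv parse | $O(g^*_{rl})$ | open | polynomial |
| Block tree | $O(\delta\log(n/\delta))$ | yes | polynomial |
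| Greedy LZ-End parse | $O(z\log^2 n/\log\log n)$ | yes | polynomial |
| This paper | $O(g^*_{rl})$ | yes | polynomial |

Our structure takes its hierarchy of blocks from block trees. It takes parsing against stored material from relative Lempel–Ziv [24], for which Gagie et al. [13] analyzed references made of text blocks. Like collage systems [21], it copies arbitrary substrings of previously defined strings. The new elements are the rule that decides which blocks to store and its analysis against the smallest grammar.

## 4 Locating from Access

A structure for access and signatures can be turned into an index with the scheme of Kärkkäinen and Ukkonen [17]. We recall how, using two known tools.

The first tool is range reporting. A set of $z$ points in $[1..n]^2$ can be stored in $O(z)$ words so that the $k$ points in a query rectangle are reported in time $O((1+k)\log^\epsilon n)$, for any constant $\epsilon>0$ [8].

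The second is the prefix search of Christiansen et al. [10, Sec. 6]. Let $\mathcal S$ be a set of strings on whose substrings the signatures have no collisions. Suppose a length-$\ell$ prefix of any of them can be extracted in time $f_e(\ell)$, and its signature computed in time $f_h$. With $O(|\mathcal S|)$ further words one can then find, for $\tau$ suffixes of a pattern $P[1..m]$, the lexicographic ranges of the strings of $\mathcal S$ that they prefix. This takes time $O(m+\tau(f_h+\log m)+f_e(m))$.

**Lemma 2.** Suppose that any symbol of $T$, and the signature of any fragment or reversed fragment, can be obtained in time $t$. Then $O(z)$ further words suffice to locate the $occ$ occurrences of $P[1..m]$ in time $O(m(t+\log n)+occ\log^\epsilon n)$.

*Proof.* Call an occurrence *secondary* if it is contained in a non-literal phrase, and *primary* otherwise. If $m=1$, the only possible primary occurrence is a literal, which we find by binary search among the sorted literals.

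If $m\ge2$, every primary occurrence crosses a phrase boundary. The first boundary it crosses cuts $P$ as $R\cdot Q$, where $R$ is a suffix of the phrase before the boundary and $Q$ is a prefix of the text after it. We sort the reversed phrases, sort the text suffixes that follow the boundaries, and store one point per boundary with its two ranks. Prefix search gives the ranges of $R^{rev}$ and $Q$ for all $m-1$ cuts in time $O(m(t+\log m))$. One rectangle per cut then reports each primary occurrence once.

Every secondary occurrence is the copy of a unique earlier occurrence, which lies in the source of its phrase. We store each source as a point formed by its two endpoints. For every occurrence found, one rectangle query reports the sources that contain it, and hence its copies. Repeating this reaches each secondary occurrence once. ∎

## 5 Our Solution

Apply Lemma 1 to a smallest RLCFG of $T$ and call the result $G$. It has $N\le c_0g^*_{rl}$ nonterminals and height at most $h=\lceil c_0\log n\rceil$. The algorithm uses the number $h$, but it has no access to $G$ or $N$.

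### 5.1 Parsing against a dictionary

A *dictionary* $D$ is a set of fragments of $T$, called its *entries*.

**Definition 3.** Let $v=T[a..b]$ be a fragment. A fragment $T[i..j]$ contained in $v$ is a *phrase* for $v$ and $D$ if one of the following holds.

1. It is a *literal*: $i=j$.
2. It is *external*: it equals a fragment $T[s..s+j-i]$ contained in an entry of $D$.
3. It is *internal*: it equals $T[s..s+j-i]$ for some $a\le s<i$.

We call $s$ its *source*. A *parse* of $v$ is a partition of $v$ into phrases. The *greedy parse* takes the longest possible phrase at each step, from left to right.

An internal phrase may overlap its source. With $D=\emptyset$, the greedy parse of $T$ is its Lempel–Ziv parse.

**Lemma 4.** The greedy parse of $v$ has the minimum number of phrases.

*Proof.* Every nonempty suffix of a phrase is a phrase, as is seen by advancing the source. By induction on $k$, the first $k$ greedy phrases therefore cover at least as much of $v$ as the first $k$ phrases of any other parse. ∎

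We say that a nonterminal $A$ of $G$ is *known* if $\exp(A)$ occurs inside an entry of $D$. The next lemma is the key to the size bound. Its proof adapts the conversion of a grammar into a Lempel–Ziv parse [9, 26, 30].

**Lemma 5.** Let $d$ be the number of nonterminals of $G$ that are not known and whose expansions occur inside $v$. Then the greedy parse of $v$ has at most $d+4h$ phrases. If $v=T$, it has at most $d+1$.

*Proof.* By Lemma 4 it suffices to exhibit one such parse. We maintain a partition of $v=T[a..b]$ into *pieces*. Each piece is either a phrase or a node of the parse tree of $G$.

If $v=T$, we start with the root as the only piece. Otherwise, consider the nodes that overlap $v$ without being contained in it. Each is an internal node on the path from the root to position $a$ or to position $b$, so there are at most $2h$ of them. The maximal nodes contained in $v$ are children of these nodes, and they partition $v$.

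A node with rule $A\to BC$ contributes at most one such child, because it is not itself contained in $v$. A node with rule $A\to B^s$ contributes some number $j\ge 0$ of consecutive children. If $j\ge1$, we keep the first as a node. If $j\ge2$, the other $j-1$ form a single internal phrase, whose source is the start of the first. We thus start with at most $4h$ pieces.

While some piece is a node, let $u$ be the leftmost one and apply the first case that fits.

1. If $u$ is a leaf, it becomes a literal.
2. If the label of $u$ is known, it becomes an external phrase.
3. If a node $u'$ with the same label has already been expanded, $u$ becomes an internal phrase with source at $u'$. This is valid because $u'$ lies in $v$ and, since $G$ is acyclic, is not an ancestor of $u$. Hence it lies to the left of $u$.
4. Otherwise we *expand* $u$. For a rule $A\to BC$, we replace $u$ by its two children. For a rule $A\to B^s$, we replace it by its first child and one internal phrase covering the other $s-1$.

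Only expansions change the number of pieces, and each adds one. An expanded node lies in $v$ and its label is not known, and no label is expanded twice. There are therefore at most $d$ expansions. ∎

### 5.2 Choosing the entries

Set the threshold
$$\Lambda=8h=\Theta(\log n).$$
If $n\le\Lambda$, then $n=O(1)$ and we store $T$ explicitly. Assume that $n>\Lambda$.

The *blocks of level* $\ell$ are obtained by cutting $T$ every $2^\ell$ positions, so the last one may be shorter. We use the levels from $\ell_0=\lfloor\log\Lambda\rfloor$ to $L=\lceil\log n\rceil$. The only block of level $L$ is $T$. Each block above level $\ell_0$ is the concatenation of one or two blocks of the level below, its *children*.

The algorithm assigns a parse $\pi(v)$ to every block $v$. It starts with $D=\emptyset$ and parses the blocks of level $\ell_0$ into literals. Then, for $\ell=\ell_0+1,\dots,L$, it visits the blocks $v$ of level $\ell$ from left to right and computes the greedy parse of $v$ against the current dictionary.

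- If this parse has at most $\Lambda$ phrases, $v$ is *light* and the parse becomes $\pi(v)$.
- Otherwise $v$ is *heavy* and is added to $D$. Its *record* is the concatenation of the parses $\pi(\cdot)$ of its children. We let $\pi(v)$ be the single external phrase whose source is the entry $v$ itself.

The final structure consists of the records of the entries and the *top record* $\pi(T)$, to which we assign level $L+1$. All other parses are discarded.

Each phrase in a record takes $O(1)$ words. It stores its type, its starting position, and its symbol or source. An external phrase also points to the record of the entry that contains its source.

Entries of level $\ell$ thus help decide whether later blocks of level $\ell$ are light, but they are never used in the records of that level. The first fact will bound the size, and the second the access time.

**Lemma 6.** Every record is a parse of its block with at most $2\Lambda$ phrases. Its external phrases point to records of strictly lower level.

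*Proof.* Every $\pi(v)$ has at most $\Lambda$ phrases, including at level $\ell_0$, where $|v|\le\Lambda$. Levels are processed in increasing order, so the external phrases of $\pi(v)$ point to entries whose level is at most that of $v$. This settles the top record. The record of an entry joins at most two such parses from the level below, and a phrase that is internal for a child is also internal for its parent. ∎

### 5.3 Bounding the size

**Lemma 7.** The records contain at most $5N+1=O(g^*_{rl})$ phrases in total.

*Proof.* Consider the moment when a block $v$ is found to be heavy, and let $d$ be as in Lemma 5. The greedy parse has more than $\Lambda$ phrases, so
$$d>\Lambda-4h=\Lambda/2 .$$
Once $v$ is added to $D$, these $d$ nonterminals are known. They remain known, because entries are never removed.

Since $G$ has $N$ nonterminals, there are at most $2N/\Lambda$ heavy blocks over all levels together. By Lemma 6 their records have at most $(2N/\Lambda)\cdot2\Lambda=4N$ phrases. The top record is either a single phrase or a greedy parse of $T$, which has at most $N+1$ phrases by Lemma 5. ∎

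### 5.4 Extracting symbols

**Lemma 8.** Any symbol $T[y]$ can be obtained from the records in time $O(\log^2n)$.

*Proof.* We start at the top record and keep a position $y$, in the block of the current record, that holds the desired symbol. We scan the record from right to left until we reach the phrase $T[i..j]$ containing $y$.

If the phrase is a literal, we return its symbol. Otherwise let $s$ be its source and $p=i-s$.

If the phrase is external, we replace $y$ by $y-p$ and start scanning the record it points to.

If it is internal, then $p>0$ and $T[x]=T[x-p]$ for all $x\in[i..j]$. We replace $y$ by $y-qp$, where
$$q=1+\lfloor (y-i)/p\rfloor .$$
The new position lies in $[s..i-1]$ and holds the same symbol. It belongs to an earlier phrase of the same record, so we resume the scan from where it stopped.

Each visited record is scanned once, in time $O(\Lambda)$. By Lemma 6 the levels of the visited records strictly decrease, so at most $L+1$ are visited. ∎

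### 5.5 Computing signatures

**Lemma 9.** With $O(1)$ further words per phrase, the signature of any fragment of $T$, or of its reverse, can be computed in time $O(\log^3n)$.

*Proof.* All arithmetic on function values is modulo $\mu$. Let $H(y)=\sum_{t\le y}T[t]\,c^{t-1}$, with $H(0)=0$. Since
$$\kappa(T[x..y])=c^{1-x}\bigl(H(y)-H(x-1)\bigr),$$
it suffices to evaluate $H$.

Take a non-literal phrase $T[i..j]$ with source $s$, and let $p=i-s$, which may be zero or negative for an external phrase. For every $y\in[i..j]$,
$$H(y)-H(i-1)=c^{\,p}\bigl(H(y-p)-H(s-1)\bigr).$$
Thus $H(y)=\varphi(H(y-p))$ for an affine map $\varphi$ that depends only on the phrase. We store the two coefficients of $\varphi$ with the phrase. With a literal at position $i$, we store $H(i)$.

To compute $H(y)$ we follow the procedure of Lemma 8 and compose the maps of the steps taken. An external step contributes $\varphi$. An internal step contributes $\varphi^q$, because the positions $y,y-p,\dots,y-(q-1)p$ all lie in the phrase. Repeated squaring gives $\varphi^q$ in time $O(\log n)$. After $O(\log^2n)$ steps we reach a literal and apply the composed map to its stored value.

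For reversed fragments we store the same data for the function $\bar H$, defined as $H$ with $c^{-1}$ in place of $c$. We then use
$$\kappa(T[x..y]^{rev})=c^{\,y-1}\bigl(\bar H(y)-\bar H(x-1)\bigr).$$
A signature needs two evaluations of $\kappa$. ∎

### 5.6 Construction

**Lemma 10.** The records can be built deterministically in time $O(n\log^2n)$, using $O(n)$ words.

*Proof.* We build the suffix array of $T$, its inverse, and the standard structure for longest common prefixes of suffixes in constant time. The range of suffixes prefixed by a given fragment is then found by binary search in time $O(\log n)$.

For each position $s$, let $R[s]$ be the number of symbols from $s$ to the end of the largest entry containing $s$, and keep a pointer to that entry. Let $R[s]=0$ if there is no such entry. We keep these values in suffix-array order, in a segment tree for range maxima. A fragment of length $k$ is an external phrase exactly when its range of suffixes contains a value $R[s]\ge k$, and that position $s$ is a source.

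While parsing a block $T[a..b]$ at position $i$, a second segment tree marks the suffixes that start in $[a..i-1]$. A fragment starting at $i$ is an internal phrase exactly when its range contains a mark.

Both conditions are preserved when a fragment is shortened from the right. A binary search on the length therefore finds the next greedy phrase in time $O(\log^2n)$. We abandon the parse of a block as soon as it exceeds $\Lambda$ phrases. There are $O(n/\Lambda)$ blocks above level $\ell_0$, so we perform $O(n)$ such searches in total.

Setting and clearing the marks takes $O(|v|)$ updates per block $v$. Adding $v$ to $D$ also takes $O(|v|)$ updates, since $v$ is now the largest entry containing each of its positions. Each update costs $O(\log n)$, giving time $O(n\log n)$ per level.

Finally, the parses of two consecutive levels and all the records fit in $O(n)$ words. ∎

### 5.7 The final result

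Lemmas 7, 8 and 10 give the main theorem. The values required by Lemma 9 are read from the arrays $H$ and $\bar H$ and from tables of powers of $c$, all of which are discarded after construction.

**Theorem 11.** Let $g^*_{rl}$ be the size of the smallest RLCFG that generates $T[1..n]$. Given only $T$, we can build, deterministically and in time $O(n\log^2n)$, a data structure of $O(g^*_{rl})$ words that returns any symbol of $T$ in time $O(\log^2n)$. After $O(n\log n)$ further expected time, and within the same space, it also returns the signature of any fragment or reversed fragment in time $O(\log^3n)$.

On every text, then, the structure is at most a constant factor larger than the output of any grammar compressor, with or without run-length rules. It also inherits every upper bound on $g^*_{rl}$. In particular, it takes $O(\delta\log\frac{n\log\sigma}{\delta\log n})$ words on an alphabet of size $\sigma$, which is worst-case optimal in terms of $n$, $\sigma$ and $\delta$ [22].

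### 5.8 An application

The indexes of size $O(g^*_{rl})$ that follow from [10] need a near-optimal grammar as input. Since $z=O(g^*_{rl})$, combining Theorem 11 with Lemma 2 removes that requirement. The sets of Lemma 2 are sorted with the suffix arrays of $T$ and $T^{rev}$, and their search structures are built as in [10]. The longest common prefix of two text suffixes is found by binary search on its length, with $O(\log n)$ signature comparisons.

**Corollary 12.** For any constant $\epsilon>0$, given only $T[1..n]$, we can build in $O(n\log^2n)$ expected time a self-index of $O(g^*_{rl})$ words that

- extracts any fragment of length $\ell$ in time $O(\ell\log^2n)$;
- locates the $occ$ occurrences of any pattern $P[1..m]$ in time $O(m\log^3n+occ\log^\epsilon n)$;
- computes the length of the longest common prefix of any two suffixes of $T$ in time $O(\log^4n)$.

All answers are correct, and the query times are worst-case.

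## 6 Conclusion

We have shown that a text can be accessed and searched within the size of its smallest run-length grammar without finding that grammar, or even approximating it. The argument rests on one observation: a block that is expensive to parse against a dictionary contains many nonterminals that the dictionary lacks, and storing the block supplies all of them at once.

Two questions remain. The first is whether the access time can be reduced to the $O(\log n)$ of a given grammar. The extra factor comes from the $\Theta(\log n)$ phrases in a record, which the analysis needs in order to absorb the nonterminals cut by the ends of a block. The second is whether our records can support counting as fast as the index of Navarro and Pacheco [28]. That index uses the number of times each nonterminal occurs, whereas different parts of one of our entries may be copied different numbers of times.

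## References

1. H. Bannai, M. Funakoshi, D. Hendrian, M. Matsuda, S. J. Puglisi. Height-bounded Lempel-Ziv encodings. *Proc. ESA*, 2024.
2. H. Bannai, M. Funakoshi, K. Kurita, Y. Nakashima, K. Seto, T. Uno. Optimal LZ-End parsing is hard. *Proc. CPM*, 2023.
3. D. Belazzougui, M. Cáceres, T. Gagie, P. Gawrychowski, J. Kärkkäinen, G. Navarro, A. Ordóñez, S. J. Puglisi, Y. Tabei. Block trees. *J. Comput. Syst. Sci.* 117, 2021.
4. P. Bille, I. L. Gørtz, R. Jessen, J. Li, S. R. Tarnow, R. Zhou. Logarithmic separation between LZ77 and LZ-End and grammar compression. arXiv:2610.32818, 2026.
5. P. Bille, I. L. Gørtz, B. Sach, H. W. Vildhøj. Time–space trade-offs for longest common extensions. *J. Discrete Algorithms* 25, 2014.
6. P. Bille, G. M. Landau, R. Raman, K. Sadakane, S. R. Satti, O. Weimann. Random access to grammar-compressed strings and trees. *SIAM J. Comput.* 44(3), 2015.
7. I. Boneh, P. Gawrychowski. Random access to LZ-End: Faster and deterministic. arXiv:2607.14923, 2026.
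8. T. M. Chan, K. G. Larsen, M. Pătraşcu. Orthogonal range searching on the RAM, revisited. *Proc. SoCG*, 2011.
9. M. Charikar, E. Lehman, D. Liu, R. Panigrahy, M. Prabhakaran, A. Sahai, A. Shelat. The smallest grammar problem. *IEEE Trans. Inf. Theory* 51(7), 2005.
10. A. R. Christiansen, M. B. Ettienne, T. Kociumaka, G. Navarro, N. Prezza. Optimal-time dictionary-compressed indexes. *ACM Trans. Algorithms* 17(1), 2020.
11. F. Claude, G. Navarro, A. Pacheco. Grammar-compressed indexes with logarithmic search time. *J. Comput. Syst. Sci.* 118, 2021.
12. A. Duyster, T. Kociumaka. Random access in grammar-compressed strings: Optimal trade-offs in almost all parameter regimes. arXiv:2602.10864, 2026.
13. T. Gagie, S. J. Puglisi, D. Valenzuela. Analyzing relative Lempel-Ziv reference construction. *Proc. SPIRE*, 2016.
14. M. Ganardi, A. Jeż, M. Lohrey. Balancing straight-line programs. *J. ACM* 68(4), 2021.
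15. P. Gawrychowski, M. Kosche, F. Manea. On the number of factors in the LZ-End factorization. *Proc. SPIRE*, 2023.
16. A. Jeż. A really simple approximation of smallest grammar. *Theor. Comput. Sci.* 616, 2016.
17. J. Kärkkäinen, E. Ukkonen. Lempel-Ziv parsing and sublinear-size index structures for string matching. *Proc. WSP*, 1996.
18. R. M. Karp, M. O. Rabin. Efficient randomized pattern-matching algorithms. *IBM J. Res. Dev.* 31(2), 1987.
19. A. Kawamoto, T. I, D. Köppl, H. Bannai. On the hardness of smallest RLSLPs and collage systems. *Proc. DCC*, 2024.
20. D. Kempa, B. Saha. An upper bound and linear-space queries on the LZ-End parsing. *Proc. SODA*, 2022.
21. T. Kida, T. Matsumoto, Y. Shibata, M. Takeda, A. Shinohara, S. Arikawa. Collage system: A unifying framework for compressed pattern matching. *Theor. Comput. Sci.* 298(1), 2003.
22. T. Kociumaka, G. Navarro, N. Prezza. Toward a definitive compressibility measure for repetitive sequences. *IEEE Trans. Inf. Theory* 69(4), 2023.
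23. S. Kreft, G. Navarro. On compressing and indexing repetitive sequences. *Theor. Comput. Sci.* 483, 2013.
24. S. Kuruppu, S. J. Puglisi, J. Zobel. Relative Lempel-Ziv compression of genomes for large-scale storage and retrieval. *Proc. SPIRE*, 2010.
25. Zs. Lipták, F. Masillo, G. Navarro. BAT-LZ out of hell. *Proc. CPM*, 2024.
26. G. Navarro, C. Ochoa, N. Prezza. On the approximation ratio of ordered parsings. *IEEE Trans. Inf. Theory* 67(2), 2021.
27. G. Navarro, F. Olivares, C. Urbina. Balancing run-length straight-line programs. *Proc. SPIRE*, 2022.
28. G. Navarro, A. Pacheco. Counting on general run-length grammars. *Proc. CPM*, 2025. arXiv:2406.00221.
29. T. Nishimoto, T. I, S. Inenaga, H. Bannai, M. Takeda. Fully dynamic data structure for LCE queries in compressed space. *Proc. MFCS*, 2016.
30. W. Rytter. Application of Lempel-Ziv factorization to the approximation of grammar-based compression. *Theor. Comput. Sci.* 302, 2003.
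31. H. Shibata, Y. Fujie. Sensitivity and size relationships of the Lempel-Ziv factorization. arXiv:2608.03351, 2026.
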